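\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textsc{Tight Bounds for Unit Covering \\ in Data Streams}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study \textsc{Unit Covering} in the streaming model: $n$ points in $\RR^d$ are read
once, by an algorithm with little memory, and the goal is to approximate the minimum number
of unit balls that cover them. In the plane, the best approximation ratio was known to lie
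between $2$ and $3$ for disks, and between $3/2$ and $3$ for squares
(Liaw, Liu, and Reiss, 2018). We close both gaps: the answers are $3$ and $5/2$.

More generally, we show that the best ratio under the $L_p$ norm is exactly $d+1$, for every
$d\geq 2$ and $1<p<\infty$. Indeed, polynomial space is needed to tell whether the points fit
in one unit ball or require $d+1$ of them.

Under the $L_\infty$ norm, we give a deterministic algorithm with ratio $2^{d-1}+\frac12$,
and show that every ratio below $2^{d-1}$ requires linear space. Both algorithms compute a cover
in space proportional to the optimum, while the lower bounds hold even for randomized
algorithms that only estimate its size.
\end{abstract}

\section{Introduction} \label{sec:intro}

Covering a point set by congruent balls is a basic task in facility location and clustering.
When the input is too large to be stored, the cover has to be computed from a short
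summary of it. Here we ask how much of the quality of the cover is necessarily lost.
We begin with the \emph{offline} problem, for a fixed dimension $d$ and a fixed $L_p$ norm.

\begin{problem} \label{prob:1}
\textsc{Unit Covering}. For a finite set $P\subset \RR^d$, determine the least number
$\opt=\opt(P)$ of closed unit balls whose union contains $P$.
\end{problem}

Problem~\ref{prob:1} is NP-hard in the plane~\cite{FPT81}, and it has a polynomial-time
approximation scheme in every fixed dimension~\cite{HM85}.

In the \emph{streaming} version, at most $n$ points, with coordinates of $O(\log n)$ bits,
are presented in an arbitrary order. The algorithm reads them in one pass. It is charged for
its memory but not for its running time. It has \emph{ratio} $\varrho$ if, for every stream,
it reports a number between $\opt$ and $\varrho\cdot\opt$ with probability at least $2/3$.
An algorithm that outputs a cover can report the size of that cover, so lower bounds for the
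estimation problem apply to it as well. The \emph{threshold} $\varrho(d,p)$ is the infimum
of the ratios attainable with $\log^{O(1)}n$ bits of memory.

\paragraph{Related previous work.}
On the line, the covering number equals the largest number of disjoint unit balls
centered at input points. The threshold is then $3/2$, by the results on interval selection
of Emek, Halld\'orsson, and Ros\'en~\cite{EHR16} and of Cabello and P\'erez-Lantero~\cite{CP17}.

Liaw, Liu, and Reiss~\cite{LLR18} initiated the study of the problem for $d\geq 2$.
They gave algorithms with ratio $3+\eps$ and logarithmic space, for disks and for squares in the
plane. They showed that linear space is needed for every ratio below $2$ under the $L_2$ norm, and
they observed that the lower bound of $3/2$ carries over to all $L_p$ norms.
Their algorithm for disks extends to higher dimensions, but they left its ratio there undetermined.
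Their algorithm for squares cuts the plane into strips; the same slicing
gives the ratio $3\cdot 2^{d-2}+\eps$ for cubes in $\RR^d$.
As far as we know, none of these bounds has been improved, and no lower bound
that grows with $d$ was known. See Table~\ref{table:ratios}.

For the corresponding packing problem, Cormode, Dark, and Konrad~\cite{CDK19} proved that
the best ratio for independent sets of unit squares lies between $5/2$ and $3$.
Their lower bound uses \textsc{Chained Index}, a communication problem that they introduced, and
on which our lower bounds also rest.

\begin{table}[htbp]
\begin{center}
\def\arraystretch{1.15}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
 & & \multicolumn{2}{l|}{Previous bounds} & \multicolumn{2}{l|}{Current bounds} \\
\cline{3-6}
Norm & Dimension & lower & upper & lower & upper \\
\hline \hline
$L_2$ & $d=2$ & $2$ & $3$ & $3$ [$\star$] & $3$ \\
\hline
$L_2$ & $d\geq 3$ & $2$ & -- & $d+1$ [$\star$] & $d+1$ [$\star$] \\
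\hline
$L_\infty$ & $d=2$ & $3/2$ & $3$ & $5/2$ [$\star$] & $5/2$ [$\star$] \\
\hline
$L_\infty$ & $d\geq 3$ & $3/2$ & $3\cdot 2^{d-2}$ & $2^{d-1}$ [$\star$] & $2^{d-1}+\frac12$ [$\star$] \\
\hline
\end{tabular}
\end{center}
\caption{Bounds on the threshold for streaming \textsc{Unit Covering}. The previous bounds are
stated in, or follow from,~\cite{LLR18}. The symbol [$\star$] marks a bound proved here. The current bounds
for $L_2$ hold for every $1<p<\infty$.}
\label{table:ratios}
\end{table}

\paragraph{Notation and terminology.}
We write $[N]=\{1,\ldots,N\}$. The $L_p$ norm is denoted by $\|\cdot\|$, its closed ball of
radius $1$ about the origin by $B$, and the Euclidean norm by $|\cdot|$. Note that
$|x|/\sqrt d\leq \|x\|\leq \sqrt d\,|x|$. A \emph{direction} is a vector $u$ with $|u|=1$.
For $p=\infty$ we rescale, and cover by \emph{unit cubes}, that is, by translates of $[0,1]^d$.
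Constants in asymptotic notation may depend on $d$, $p$, and $\eps$.

\paragraph{Contributions.} Our results are as follows.
\begin{enumerate}[(i)]
\item For $d\geq 2$ and $1<p<\infty$, every ratio below $d+1$ requires $n^{\Omega(1)}$ bits
(Theorem~\ref{thm:smooth-lower} in Section~\ref{sec:smooth}).
In particular, the ratio $3$ of Liaw, Liu, and Reiss for disks is optimal.

\item For unit cubes, every fixed ratio below $2^{d-1}$ requires $\Omega(n)$ bits. For unit squares,
so does every fixed ratio below $5/2$
(Theorems~\ref{thm:cube-lower} and~\ref{thm:square-lower} in Section~\ref{sec:cubes}).

\item There are deterministic algorithms that use $O(\opt\cdot\log n)$ bits and
output a cover, with ratio $d+1$ for $1<p<\infty$, and with ratio $2^{d-1}+\frac12$ for $p=\infty$
(Theorems~\ref{thm:smooth-upper} and~\ref{thm:cube-upper} in Section~\ref{sec:algorithms}).

\item Consequently, $\varrho(d,p)=d+1$ for $d\geq2$ and $1<p<\infty$, and the threshold in the plane
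is determined for every $1\leq p\leq\infty$ (Corollary~\ref{cor:threshold} in Section~\ref{sec:algorithms}).
For cubes in dimension $d\geq 3$, an additive gap of $\frac12$ remains.
\end{enumerate}
On all our hard inputs, $\opt$ is bounded independently of $n$. The lower bounds
thus also apply to algorithms with $f(\opt)\cdot n^{o(1)}$ bits, for any function $f$.

\paragraph{Broader Perspective.}
In \emph{online} \textsc{Unit Covering}~\cite{CCFM04}, memory is unlimited, but a ball cannot be
moved once it is placed. The best deterministic competitive ratio is then $2^d$ for
cubes~\cite{DT22}, and it is at least $d+1$ for Euclidean balls and at least $4$ for disks~\cite{DGT20}.
For disks and cubes, therefore, limited memory costs less than irrevocable decisions do.
Other geometric packing problems in streams are studied in~\cite{BCW20,BKO22}.

\section{Hiding points in a stream} \label{sec:hiding}

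In \textsc{Chained Index}~\cite{CDK19}, there are $k+1$ players. For $i\in[k]$,
player $i$ holds a string $X^i\in\{0,1\}^N$, and player $i+1$ holds an index $\sigma_i\in[N]$.
It is promised that the $k$ bits $X^i_{\sigma_i}$ have the same value. Players $1,\ldots,k$, in this order,
each send one message to the next player, and the last player has to output that value.
Every randomized protocol that succeeds with probability at least $2/3$ sends a message of at least
$N/(36(k+1)^2)$ bits~\cite[Theorem~3.3]{FNSZ20}. See~\cite{Su24} for the optimal dependence on $k$.

We use this bound in the following form. A \emph{$k$-stage scheme} consists of finite point
sets $P_i(j)$, for $i\in[k]$ and $j\in[N]$, and a finite point set $F$. The set $P_i(j)$ may depend on
$\sigma_1,\ldots,\sigma_{i-1}$, and $F$ may depend on $\sigma_1,\ldots,\sigma_k$.
The scheme has \emph{gap} $(a,b)$ if, for all $\sigma_1,\ldots,\sigma_k\in[N]$,
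\begin{enumerate}[(I)] \itemsep 1pt
\item the union of $F$ and all sets $P_i(j)$ with $j\neq\sigma_i$ can be covered by $a$ unit balls;
\item every cover of $F\cup P_1(\sigma_1)\cup\ldots\cup P_k(\sigma_k)$ has at least $b$ unit balls.
\end{enumerate}
We call the points in $P_1(\sigma_1),\ldots,P_k(\sigma_k)$ \emph{hidden}.

\begin{lemma} \label{lem:scheme}
Let $k$ be fixed. Suppose that a $k$-stage scheme has gap $(a,b)$, and that
$|F|+\sum_{i,j}|P_i(j)|\leq n$ always holds. Then every algorithm with ratio less than $b/a$
uses $\Omega(N)$ bits.
\end{lemma}
\begin{proof}
Player $i\leq k$ feeds the algorithm all sets $P_i(j)$ with $X^i_j=1$. She then forwards its memory
and the indices $\sigma_1,\ldots,\sigma_{i-1}$, which adds $O(\log N)$ bits.
The last player feeds it $F$. If the common bit is $0$, then $\opt\leq a$ by (I), and a correct
output is less than $b$. If it is $1$, then a correct output is at least $b$ by (II).
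Hence the players solve \textsc{Chained Index}.
\end{proof}

\section{Lower bound for streaming \textsc{Unit Covering} by $L_p$ balls} \label{sec:smooth}

\begin{theorem} \label{thm:smooth-lower}
Let $d\geq 2$ and $1<p<\infty$. Every deterministic or randomized algorithm for streaming
\textsc{Unit Covering} in $\RR^d$ under the $L_p$ norm, with ratio less than $d+1$,
uses $n^{\Omega(1)}$ bits.
\end{theorem}

Liaw, Liu, and Reiss~\cite{LLR18} hide one point just outside a disk, which forces a second disk.
We hide $2d(d-1)$ pieces of hypersurfaces just outside a ball, and then fill the ball densely with points.
A cover by $d$ balls has to spend one ball on an almost exact copy of the filled ball.
This copy misses all hidden points, and the other $d-1$ balls are too few to cover them.

We need two lemmas. For a direction $u$, let $b(u)$ be the unique point of $B$ that maximizes
$\ip{u}{\cdot}$, and let $h(u)=\ip{u}{b(u)}$. Then $0<h(u)\leq\sqrt d$, and
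\begin{equation} \label{eq:support}
\|x\|\geq \ip{u}{x}/h(u) \quad\text{for all } x\in\RR^d.
\end{equation}
Put $q=\min(p,2)$ and $r=\max(p,2)$.

\begin{lemma} \label{lem:norm}
There is a constant $C\geq 1$ such that, for every direction $u$ and every $y\in\RR^d$,
\begin{enumerate}[\rm (a)] \itemsep 1pt
\item $\|b(u)+y\|\leq 1+\ip{u}{y}/h(u)+C|y|^q$;
\item if $\ip{u}{y}\geq 0$ and $\|y\|\geq\xi$, where $0<\xi\leq 1$, then $\|b(u)+y\|\geq 1+\xi^r/C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The standard estimates for the moduli of smoothness and convexity of
$L_p$~\cite[Sec.~1.e]{LT79} give a constant $C_0$ with
\begin{align*}
\|x+y\|+\|x-y\| &\leq 2+C_0\|y\|^q && \text{whenever } \|x\|=1,\\
\|(x+x')/2\| &\leq 1-\|x-x'\|^r/C_0 && \text{whenever } \|x\|,\|x'\|\leq 1.
\end{align*}
For (a), apply the first inequality to $x=b(u)$, and bound $\|b(u)-y\|$ from below by~\eqref{eq:support}.

For (b), let $L=\|b(u)+y\|$. We have $L\geq 1$ by~\eqref{eq:support}, and we may assume that $L\leq 2$.
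The points $b(u)/L$ and $(b(u)+y)/L$ lie in $B$, at distance at least $\xi/2$. By~\eqref{eq:support}, their midpoint
has norm at least $1/L$. Hence $1/L\leq 1-(\xi/2)^r/C_0$, and so $L\geq 1+(\xi/2)^r/C_0$.
\end{proof}

In each of the $\binom d2$ coordinate planes, consider the four unit vectors along the axes.
Pair each such vector $a$ with the vector $a'$ obtained by rotating $a$ counterclockwise
through a right angle in that plane.
List the resulting pairs as $(a_i,a_i')$, for $i\in[k]$, where $k=2d(d-1)$. For $0\leq\tau\leq 1$, define the \emph{wall}
\[ W_i(\tau)=\bigl\{u\in\RR^d : |u|=1,\ \ip{u}{a_i}\geq 1/d,\ \ip{u}{a_i'}=\tau\ip{u}{a_i}\bigr\}. \]
The next lemma holds for all choices of the slopes $\tau$, since the slopes will be dictated by the indices $\sigma_i$.

\begin{lemma} \label{lem:walls}
Let $t_1,\ldots,t_d\in\RR^d$ and $\tau_1,\ldots,\tau_k\in[0,1]$.
\begin{enumerate}[\rm (a)] \itemsep 1pt
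\item Some direction $u$ satisfies $\ip{u}{t_\ell}\leq 0$ for $\ell=1,\ldots,d$.
\item Some direction $u\in \bigcup_{i=1}^k W_i(\tau_i)$ satisfies $\ip{u}{t_\ell}\leq 0$ for $\ell=2,\ldots,d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a direction orthogonal to $t_2,\ldots,t_d$. One of $v$ and $-v$ satisfies (a).

Let $w$ be a direction orthogonal to $v$ and to $t_2,\ldots,t_{d-1}$, with its sign chosen so that
$\ip{w}{t_d}\leq 0$. Every point of the semicircle
$\Gamma=\{v\cos\theta+w\sin\theta : 0\leq\theta\leq\pi\}$ satisfies the inequalities in (b).
It remains to show that $\Gamma$ meets one of the walls.

The squares of the $2\times 2$ minors of the matrix with columns $v,w$ sum to $1$. Hence, for some
coordinate plane, the orthogonal projection $\Pi$ from the span of $v,w$ to that plane
has determinant at least $\sqrt2/d$ in absolute value. Both singular values of $\Pi$ are at most $1$,
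so both are at least $\sqrt 2/d$. Thus $|\Pi u|\geq\sqrt2/d$ for all $u\in\Gamma$.

The curve $\Pi(\Gamma)$ joins two opposite points and avoids the origin, so it sweeps an angle of at least $\pi$.
Consider the four rays spanned by the vectors $a_i+\tau_ia_i'$ that belong to this plane.
Consecutive rays form an angle of at most $3\pi/4$. Hence $\Pi u$ lies on one of these rays for some
$u\in\Gamma$. For the corresponding $i$, we have $\ip{u}{a_i'}=\tau_i\ip{u}{a_i}$ and
$\ip{u}{a_i}=|\Pi u|/\sqrt{1+\tau_i^2}\geq 1/d$. Thus $u\in W_i(\tau_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth-lower}]
We construct a $k$-stage scheme with gap $(1,d+1)$, for every sufficiently large $N$.
Let $M=\lceil 4/(q-1)\rceil\geq 4$ and $M'=\lceil r(Mk+3)\rceil+1$, and put
\[ \lambda_i=N^{-Mi},\qquad \eta_i=\lambda_i/N^3,\qquad \gamma=N^{-M'}. \]
Note that $\gamma=o(\eta_k^r)$. All input points belong to the grid $\gamma\ZZ^d$.
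Every point of $\RR^d$ is within $L_p$ distance $d\gamma$ of this grid.

\paragraph{Construction.}
In stage $i$, the center of a ball moves to one of $N$ positions on a parabola. Let
\[ z_i(j)=\frac{j^2}{2N^2}\,a_i-\frac jN\,a_i' \qquad (j\in[N]). \]
These vectors, and their pairwise differences, have Euclidean length at most $2$.
If $u\in W_i(j/N)$ and $\sigma\in[N]\setminus\{j\}$, then
\begin{equation} \label{eq:parabola}
\ip{u}{z_i(j)-z_i(\sigma)}
=\ip{u}{a_i}\,\frac{j^2-\sigma^2-2j(j-\sigma)}{2N^2}
=-\ip{u}{a_i}\,\frac{(j-\sigma)^2}{2N^2}\leq -\frac{1}{2dN^2}.
\end{equation}
Define $c_0=0$, $c_i=c_{i-1}+\lambda_iz_i(\sigma_i)$, and $c=c_k$. Since $M\geq 4$, the later stages
move the center very little:
\begin{equation} \label{eq:drift}
\|c-c_i\|=O(\lambda_iN^{-4})=o(\eta_i).
\end{equation}
Let $P_i(j)$ consist of all grid points within $L_p$ distance $d\gamma$ of the set
\[ \bigl\{c_{i-1}+\lambda_iz_i(j)+(1+\eta_i)\,b(u) : u\in W_i(j/N)\bigr\}. \]
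It depends only on $j$ and $\sigma_1,\ldots,\sigma_{i-1}$, as required.
Let $F$ consist of all grid points in $c+B$.

\paragraph{One ball covers the points that are not hidden.}
Let $x\in P_i(j)$, where $j\neq\sigma_i$, and put $y=\lambda_i(z_i(j)-z_i(\sigma_i))$.
By~\eqref{eq:drift}, there is a $u\in W_i(j/N)$ such that $x-c$ is within distance $O(\eta_i)$ of $b(u)+y$.
The choice of $M$ gives $|y|^q=O(\lambda_iN^{-4})$. Lemma~\ref{lem:norm}(a) and~\eqref{eq:parabola} now yield
\[ \|x-c\|\leq 1-\frac{\lambda_i}{2d^{3/2}N^2}+O\left(\frac{\lambda_i}{N^3}\right)<1. \]
Since also $F\subset c+B$, condition (I) holds with $a=1$.

\paragraph{With the hidden points, $d$ balls do not suffice.}
Consider any $d$ unit balls, with centers $c+t_1,\ldots,c+t_d$, where
$\|t_1\|\leq\ldots\leq\|t_d\|$. Let $\xi=\eta_k/2$. We find an uncovered point in each of two cases.

\smallskip\noindent
\emph{Case 1: $\|t_1\|\geq\xi$.} Take $u$ from Lemma~\ref{lem:walls}(a). By Lemma~\ref{lem:norm}(b),
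applied to $y=-t_\ell$, the point $c+b(u)$ is at distance at least $1+\xi^r/C$ from every center.
Let $x$ be a grid point within distance $d\gamma$ of $c+(1-d\gamma)b(u)$. Then $x\in F$, and
$x$ is within distance $2d\gamma$ of $c+b(u)$. Since $\gamma=o(\xi^r)$, the point $x$ is uncovered.

\smallskip\noindent
\emph{Case 2: $\|t_1\|<\xi$.} By Lemma~\ref{lem:walls}(b), there are $i\in[k]$ and $u\in W_i(\sigma_i/N)$
with $\ip{u}{t_\ell}\leq 0$ for all $\ell\geq 2$. Let $x^*=c+(1+\eta_i)b(u)$.
By~\eqref{eq:support}, the distance from $x^*$ to $c+t_\ell$ is at least $1+\eta_i$ for $\ell\geq 2$.
Its distance to $c+t_1$ is at least $1+\eta_i-\xi\geq 1+\eta_i/2$.
By~\eqref{eq:drift}, the set $P_i(\sigma_i)$ contains a point within distance $o(\eta_i)$ of $x^*$.
This hidden point is uncovered.

\smallskip
Thus (II) holds with $b=d+1$. All points lie in $[-2,2]^d$, so their number, with repetitions,
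is at most $n=(kN+1)(4/\gamma+1)^d=N^{O(1)}$. Their coordinates have $O(\log n)$ bits.
By Lemma~\ref{lem:scheme}, the algorithm uses $\Omega(N)=n^{\Omega(1)}$ bits.
\end{proof}

\section{Lower bounds for streaming \textsc{Unit Covering} by cubes} \label{sec:cubes}

For cubes, we hide points in the narrow spaces between two cubes of the optimal cover, as in the
lower bounds on the line~\cite{CP17,EHR16}. We verify (II) by exhibiting many points
whose pairwise $L_\infty$ distances exceed $1$; no unit cube contains two of them.

\begin{theorem} \label{thm:cube-lower}
Let $d\geq 1$ and $\eps>0$. Every deterministic or randomized algorithm for streaming
\textsc{Unit Covering} in $\RR^d$ under the $L_\infty$ norm, with ratio $2^{d-1}-\eps$, uses $\Omega(n)$ bits.
\end{theorem}

The cover in the proof consists of two interleaved families of cubes that meet at their vertices.
A similar arrangement appears in the lower bound of Dumitrescu and T\'oth for greedy
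online clustering~\cite[Sec.~5]{DT22}.

\begin{proof}
Let $m$ be a large even integer, depending on $d$ and $\eps$. For $z\in\{0,\ldots,m\}^d$, call the cube $z+[0,1]^d$
\emph{even} if all coordinates of $z$ are even, and \emph{odd} if all are odd.
There are at most $2(m/2+1)^d$ even or odd cubes.

Let $x_1,\ldots,x_k$ be the points of $[m]^d$ in lexicographic order, where $k=m^d$.
Define $s_i\in\{-1,1\}^d$ to be $1$ in the even coordinates of $x_i$ and $-1$ in the odd ones.
Then $x_i$ and $x_i+s_i$ are opposite vertices of an even cube, and $x_i$ and $x_i-s_i$ are
opposite vertices of an odd cube.

\paragraph{Construction.}
Put $\delta_i=(10N)^{-i}$, $c_0=0$, $c_i=c_{i-1}+\sigma_i\delta_is_i$, and $c=c_k$.
Observe that $\|c-c_i\|<\delta_i/4$. Let $F=\emptyset$, and let $P_i(j)$ consist of the single point
\[ x_i+c_{i-1}+j\delta_is_i-\tfrac12\delta_i\mathbf{1}, \qquad\text{where } \mathbf 1=(1,\ldots,1). \]
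The offset of this point from $x_i+c$ is
\begin{equation} \label{eq:offset}
(j-\sigma_i)\,\delta_is_i-\tfrac12\delta_i\mathbf 1-(c-c_i).
\end{equation}

\paragraph{The points that are not hidden.}
All coordinates of~\eqref{eq:offset} are less than $1$ in absolute value. They have the signs of $s_i$ if
$j>\sigma_i$, and the signs of $-s_i$ if $j<\sigma_i$. Therefore the even and odd cubes, translated by $c$,
cover all points that are not hidden.

\paragraph{The hidden points.}
If $j=\sigma_i$, all coordinates of~\eqref{eq:offset} lie in $[-3\delta_i/4,-\delta_i/4]$.
Let $i<i'$. In the first coordinate in which $x_i$ and $x_{i'}$ differ, $x_{i'}$ is larger by at least $1$.
In this coordinate, the hidden points of stages $i$ and $i'$ differ by at least
$1+\delta_i/4-3\delta_{i'}/4>1$. Hence the hidden points require $m^d$ cubes.

\medskip
The quotient of the two bounds is $2^{d-1}(m/(m+2))^d$, which exceeds $2^{d-1}-\eps$ for large $m$.
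There are $n=kN$ points, with coordinates of $O(k\log N)=O(\log n)$ bits.
The theorem follows from Lemma~\ref{lem:scheme}.
\end{proof}

In the plane we can gain another $\frac12$. We use a diagonal strip of squares, in which a typical square
shares three of its corners and has the fourth to itself. The layout resembles the three-player
construction for independent sets of unit squares in~\cite{CDK19}.

\begin{theorem} \label{thm:square-lower}
Let $\eps>0$. Every deterministic or randomized algorithm for streaming
\textsc{Unit Covering} in $\RR^2$ under the $L_\infty$ norm, with ratio $\frac52-\eps$, uses $\Omega(n)$ bits.
\end{theorem}
\begin{proof}
Fix an integer $m>1/\eps$. We give a $2$-stage scheme with gap $(2m,5m-2)$ and $O(N)$ points;
Lemma~\ref{lem:scheme} then applies.

\paragraph{Construction.}
Let $v=(1,1)$, $w=(1,-1)$, $\alpha=1/(10N)$, and $\beta=\alpha/(10(N+m))$.
Put $c=\sigma_1\alpha w+\sigma_2\beta v$ and $o_i=i(1+\beta)v$. For $i\in[m]$, consider the squares
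\[ A_i=c+o_i-\tfrac12\alpha w+[0,1]^2 \qquad\text{and}\qquad A_i'=A_i+(1+\alpha)w. \]
Define
\begin{align*}
P_1(j)&=\bigl\{o_i+(1,0)+j\alpha w : 1\leq i\leq m\bigr\},\\
P_2(j)&=\bigl\{y_i(j),\ y_i(j)+(1+\alpha)w : 2\leq i\leq m\bigr\},
\end{align*}
where $y_i(j)=o_i+(\sigma_1-\frac12)\alpha w+(j-\frac12)\beta v$.
Let $F$ consist of the upper left corners of the squares $A_i$ and the lower right corners of the squares $A_i'$.

\paragraph{The points that are not hidden.}
The $i$th point of $P_1(j)$ has offset $(j-\sigma_1+\frac12)\alpha w-\sigma_2\beta v$ from the lower right corner of $A_i$.
Its offset from the upper left corner of $A_i'$ is $(j-\sigma_1-\frac12)\alpha w-\sigma_2\beta v$.
Since $N\beta<\alpha/2$, it lies in $A_i$ if $j<\sigma_1$, and in $A_i'$ if $j>\sigma_1$.

The point $y_i(j)$ has offset $(j-\sigma_2+\frac12)\beta v$ from the upper right corner of $A_{i-1}$,
and offset $(j-\sigma_2-\frac12)\beta v$ from the lower left corner of $A_i$.
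It therefore lies in $A_{i-1}\cup A_i$ if $j\neq\sigma_2$. Its translate by $(1+\alpha)w$ then lies in $A_{i-1}'\cup A_i'$.
Hence the $2m$ squares satisfy (I).

\paragraph{The hidden points and $F$.}
After translation by $-c$, the $5m-2$ points of $F\cup P_1(\sigma_1)\cup P_2(\sigma_2)$ take the form
$(x,y)+fw+gv$, with distinct integer points $(x,y)$, as follows.
\begin{center}
\def\arraystretch{1.15}
\begin{tabular}{|c|c|c|c|c|}
\hline
Set & $(x,y)$ & $x-y$ & $f$ & $g$ \\
\hline\hline
$F$ & $(i,i+1)$ & $-1$ & $-\alpha/2$ & $i\beta$ \\
$P_2(\sigma_2)$ & $(i,i)$ & $0$ & $-\alpha/2$ & $(i-\frac12)\beta$ \\
$P_1(\sigma_1)$ & $(i+1,i)$ & $1$ & $0$ & $(i-\sigma_2)\beta$ \\
$P_2(\sigma_2)$ & $(i+1,i-1)$ & $2$ & $\alpha/2$ & $(i-\frac12)\beta$ \\
$F$ & $(i+2,i-1)$ & $3$ & $\alpha/2$ & $i\beta$ \\
\hline
\end{tabular}
\end{center}
Thus $f$ is a nondecreasing function of $x-y$. Moreover, $g=(x+y-1)\beta/2$, except that $\sigma_2\beta$ is
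subtracted when $x-y=1$.

We claim that all pairwise distances exceed $1$. Since $|f|+|g|<1/4$, it suffices to consider two points whose
integer points differ by $e\in\{(1,0),(0,1),(1,1),(1,-1)\}$. The difference of the two points is
\[ e+(\Delta f+\Delta g,\ -\Delta f+\Delta g), \qquad\text{where } |\Delta g|\leq (N+1)\beta<\alpha/2. \]
Suppose first that $\Delta f\neq 0$. Then $e\neq(1,1)$. If $e=(1,0)$ or $e=(1,-1)$, then $\Delta f\geq\alpha/2$, and
the first coordinate exceeds $1$. If $e=(0,1)$, then $\Delta f\leq-\alpha/2$, and the second coordinate exceeds $1$.

Suppose next that $\Delta f=0$. Then $e\neq(1,-1)$, and either both or neither of the points have $x-y=1$.
As $x+y$ increases along $e$, we get $\Delta g>0$. A coordinate in which $e$ equals $1$ therefore exceeds $1$.
This proves the claim, and with it (II).
\end{proof}

\section{Algorithms for streaming \textsc{Unit Covering}} \label{sec:algorithms}

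\paragraph{Balls.}
A smooth convex body in $\RR^d$ can be covered by $d+1$ smaller homothets. This is classical
(see~\cite[Sec.~3.3]{BMP05}), and we include the short proof for $L_p$ balls.

\begin{lemma} \label{lem:homothets}
For $d\geq 2$ and $1<p<\infty$, there is a $\kappa>0$ such that $d+1$ unit balls cover $(1+\kappa)B$.
\end{lemma}
\begin{proof}
Let $v_0,\ldots,v_d$ be the vertices of a regular simplex inscribed in the Euclidean unit sphere.
Write $x\in B$ as $\theta\, b(u)$, with $0\leq\theta\leq 1$, and choose $\ell$ with $\ip{u}{v_\ell}\geq 1/d$.
By Lemma~\ref{lem:norm}(a), $\|b(u)-sv_\ell\|\leq 1-s/d^{3/2}+Cs^q$ for all $s>0$.
Fix $s$ so small that this bound and $s\sqrt d$ are both at most some $\mu<1$.
Then $\|x-sv_\ell\|\leq\mu$ by convexity. Hence $d+1$ balls of radius $\mu$ cover $B$, and we take $1+\kappa=1/\mu$.
\end{proof}

The following is essentially the algorithm of~\cite{LLR18} for disks.

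\begin{quote}
\texttt{Algorithm Cells.} Fix a cubic grid whose cells have $L_p$ diameter at most $\kappa/2$, and
maintain the list of nonempty cells. When the stream ends, find a smallest family of balls of radius $1+\kappa$,
centered at grid vertices, such that each nonempty cell lies in one of them. Replace each of these balls by $d+1$ unit balls.
\end{quote}

\begin{theorem} \label{thm:smooth-upper}
For $d\geq 2$ and $1<p<\infty$, \texttt{Algorithm Cells} uses $O(\opt\cdot\log n)$ bits and outputs
a cover with at most $(d+1)\,\opt$ unit balls.
\end{theorem}
\begin{proof}
A unit ball meets $O(1)$ cells, so the list has length $O(\opt)$. Only $O(\opt)$ grid vertices are
useful as centers, so exhaustive search stays within the space bound.
Move the center of each ball of an optimal cover to a nearest grid vertex, and increase its radius to $1+\kappa$.
The new ball contains every cell that the old one meets. Hence the algorithm finds at most $\opt$ balls of radius
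$1+\kappa$, and Lemma~\ref{lem:homothets} completes the proof.
\end{proof}

\paragraph{Cubes.}
The same approach would give the ratio $2^d$ for cubes. We save almost a factor of $2$ by recording
the extent of the points in each cell.

\begin{quote}
\texttt{Algorithm Paired Boxes.} Partition $\RR^d$ into the cells $z+[0,1)^d$, $z\in\ZZ^d$.
For each nonempty cell, maintain the axis-parallel bounding box of its points.
Call two nonempty cells \emph{compatible} if one unit cube contains both boxes.
When the stream ends, compute a maximal matching of compatible cells.
Output one unit cube for each matched pair, and one for each unmatched nonempty cell.
\end{quote}

Compatible cells are adjacent, so the matching can be found greedily, with $O(1)$ tests per cell.
The analysis adapts the counting argument of Dumitrescu and T\'oth for greedy clustering of
integer points~\cite[Sec.~5]{DT22}.

\begin{theorem} \label{thm:cube-upper}
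For $d\geq 1$, \texttt{Algorithm Paired Boxes} uses $O(\opt\cdot\log n)$ bits and outputs
a cover with at most $\left(2^{d-1}+\frac12\right)\opt$ unit cubes.
\end{theorem}
\begin{proof}
Fix an optimal cover, and assign each input point to one cube that contains it.
A cube and a cell are \emph{incident} if some point of the cell is assigned to the cube.
A unit cube meets $2^d$ cells, so there are at most $2^d\,\opt$ incidences. This gives the space bound.

Suppose that there are $m$ matched pairs, $s$ unmatched cells with at least two incidences, and $t$ unmatched cells with
exactly one incidence. Then $2m+2s+t\leq 2^d\,\opt$. If a cell is incident to only one cube,
its box lies in that cube. Two such cells with the same cube are compatible, so they are not both unmatched.
Hence $t\leq\opt$, and the number of cubes in the output is
\[ \alg=m+s+t=\frac{(2m+2s+t)+t}{2}\leq\frac{2^d+1}{2}\,\opt. \qedhere \]
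\end{proof}

\paragraph{Logarithmic space.}
To estimate $\opt$, we use the streaming shifting lemma of~\cite[Sec.~3.1]{LLR18}, which builds
on~\cite{CP17,HM85}. It states the following, for fixed $d$, $\ell$, and $\eps$.
Suppose that a one-pass algorithm with $S$ bits has ratio $\varrho$ on inputs confined to a cube of side $2\ell$.
Then a randomized one-pass algorithm with $O(S+\log n)$ bits has ratio $(1+\eps)(1+4/\ell)^d\varrho$ on all inputs.
The lemma applies to every $L_p$ norm, since its proof uses only that $B\subseteq[-1,1]^d$ and that
$O(1)$ unit balls cover a cube of side $2\ell$.

On inputs confined to such a cube, both our algorithms use $O(\log n)$ bits.
Taking $\ell$ large, we obtain the ratios $d+1+\eps$ and $2^{d-1}+\frac12+\eps$ with $O(\log n)$ bits, for every $\eps>0$.
Finally, the $L_1$ ball in the plane is a rotated square. Together with
Theorems~\ref{thm:smooth-lower}--\ref{thm:square-lower}, this yields the following.

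\begin{corollary} \label{cor:threshold}
For every $d\geq 2$ and $1<p<\infty$,
\[ \varrho(d,p)=d+1,\qquad \varrho(2,1)=\varrho(2,\infty)=\frac52,\qquad
2^{d-1}\leq\varrho(d,\infty)\leq 2^{d-1}+\frac12. \]
\end{corollary}

\section{Conclusions} \label{sec:conclusion}

The price of small memory in \textsc{Unit Covering} is linear in the dimension for every $1<p<\infty$,
and exponential for $p=\infty$. In the plane the comparison is reversed, as squares are easier than disks.
The two algorithms suggest a reason. Finitely many extreme coordinates certify that the points in a cell lie in a cube,
so an optimal cube causes trouble only in the cells that it shares with another cube.
A smooth ball has no such certificate, and the worst ratio occurs already for $\opt=1$.

\smallskip
We conclude with three questions. The bound $2^{d-1}+\frac12$ is tight for $d\leq 2$, but we were unable to
extend the construction of Theorem~\ref{thm:square-lower} to higher dimensions.

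\begin{question}
What is the exact value of $\varrho(d,\infty)$ for $d\geq 3$?
\end{question}

\begin{question}
What is the threshold under the $L_1$ norm for $d\geq 3$?
\end{question}

The space bound in Theorem~\ref{thm:smooth-lower} is polynomial rather than linear;
for $p=2$, the proof gives the exponent $\Omega(1/d^3)$.

\begin{question}
Can a ratio below $3$ be attained for unit disks with $O(n^{1-\delta})$ bits, for some $\delta>0$?
\end{question}

\end{document}
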